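\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{uthm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\acts}{\curvearrowright}

\title{Measure free factors from random heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a non-trivial element of a free group generates a measure free factor exactly when it is not a proper power. This answers a question of D. Gaboriau, and gives one short proof for the theorems of J. Alonso on cyclic measure free factors of free and virtually free groups.
\end{abstract}

\maketitle

\section{Introduction}

{\em Measure equivalence}, defined by M. Gromov \cite{gromov}, compares countable groups through their measure preserving actions. By a theorem of G. Hjorth \cite{hjorth}, the groups that are measure equivalent to a free group are the {\em treeable} ones: those with a free probability measure preserving action whose orbits can be measurably arranged as trees.

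To produce treeable groups, D. Gaboriau \cite{gab-mff} considered subgroups that become free factors on passing to the orbit relation of a suitable action. He called them {\em measure free factors} (Definition \ref{mffdef}), and showed that an amalgam of two treeable groups over a measure free factor of one of them is treeable. He proved that $[a_1,b_1]\cdots[a_g,b_g]$ generates a measure free factor of $F_{2g}$, that a proper power never does, and he asked which elements of a free group do. M. Bridson, M. Tweedale and H. Wilton \cite{btw} used his examples to prove that elementarily free groups are treeable.

The work closest to ours is that of J. Alonso \cite{alonso}, who obtained measure free factors from the words
\[ xy_1x^{m_1}y_1^{-1}\cdots y_kx^{m_k}y_k^{-1} \qquad\mbox{and}\qquad a^kb^n \quad (k,n\neq 0), \]
and from a related family in virtually free groups. His proofs rest on Gaboriau's surface theorem, the theory of cost, a combination theorem for HNN extensions, and a finite cover built for each family. C. Conley, D. Gaboriau, A. Marks and R. Tucker-Drob \cite[\S 5.5]{cgmt} later generalized results of Alonso, using one-ended spanning forests in planar duals. They work with the stronger notion of measure strong free factor, which concerns all free actions and which we do not address.

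We give a direct argument that needs none of these tools. It makes no use of the shape of the word, so it also settles Gaboriau's question, which as far as we know had remained open.

\begin{uthm} {\bf \ref{free}.} A non-trivial element of a countable free group generates a measure free factor if and only if it is not a proper power.
\end{uthm}

\begin{uthm} {\bf \ref{vfree}.} An infinite cyclic subgroup of a finitely generated virtually free group is a measure free factor if and only if it is malnormal.
\end{uthm}

Alonso's three main theorems follow by inspecting the words (Corollaries \ref{words} and \ref{torsion}). Gaboriau's theorem on amalgams now also shows that the limit groups $F_n*_wF_n$ and $F_n*_w(\langle w\rangle\times\Z^m)$ are treeable for every $w\neq 1$ that is not a proper power.

The proof takes place in the Cayley tree. Give each translate of the axis of $w$ an independent random height in $\N$. Only finitely many of these lines pass through a given edge, while each line is infinite, so each line has infinitely many edges where it is the lowest. We cut the tree at such edges, and the pieces define the complement of $\langle w\rangle$. Induction on the height shows that nothing has been disconnected, and looking at a highest line shows that there are no cycles.

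Some of these ideas have earlier sources. Ordering the lifts of $w$ so that each is somewhere the lowest comes from the {\em stackings} of L. Louder and H. Wilton \cite{lw}; see also J. Helfer and D. Wise \cite{hw}. Their orders are deterministic, whereas ours is random, which lets it be well-founded. Deleting edges in a well-founded pattern is the mechanism behind the dual forests of \cite{blps}, \cite{gab-mff} and \cite{cgmt}. Building the complement on a complete section goes back to \cite{gab-cout}, and is also present in Alonso's lifting theorem. The analog of Theorem \ref{free} for group von Neumann algebras was recently proved, by analytic methods, by D. Shlyakhtenko \cite{shl} and by \L. Grabowski and M. Wirth \cite{gw}.

Section \ref{sec:prelim} fixes the definitions and explains why malnormality is necessary. Section \ref{sec:heights} contains the whole construction, stated as Theorem \ref{main} for groups acting on trees. We apply it to free groups in section \ref{sec:free}, and to virtually free groups in section \ref{sec:vfree}.

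\section{Preliminaries}\label{sec:prelim}

\subsection{Measure free factors}

Groups are countable. A {\em p.m.p. action} is a Borel action on a standard probability space that preserves the measure, and it is {\em free} if almost every point has trivial stabilizer. We write $E_G^X$ for the orbit relation of $G\acts X$. Invariant null sets may be discarded at any time.

Let $E_1,E_2$ be Borel sub-equivalence relations of $E=E_G^X$. One writes $E=E_1*E_2$ if they generate $E$ and, off a null set, there is no cycle $(x_i)_{i\in\Z_{2n}}$ whose consecutive points are distinct and are alternately $E_1$- and $E_2$-equivalent.

\begin{definition}\label{mffdef} \cite[Definition 3.1]{gab-mff} We call $C\leq G$ a {\em measure free factor} if $E_G^X=E_C^X*E'$ for some free p.m.p. action $G\acts X$ and some Borel equivalence relation $E'$.
\end{definition}

It is convenient to read free products on a graph. The {\em incidence graph} of an $E$-class $O$ has one vertex for each $E_1$-class in $O$ and one for each $E_2$-class in $O$. Each $x\in O$ gives an edge, joining its $E_1$-class to its $E_2$-class; parallel edges are allowed, and count as cycles. This graph is connected exactly when $E_1$ and $E_2$ generate $E$ on $O$, and the forbidden cycles $(x_i)$ are its closed walks without backtracking. Hence
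\begin{equation}\label{criterion}
E=E_1*E_2 \quad\Longleftrightarrow\quad \mbox{almost every incidence graph is a tree.}
\end{equation}

A subgroup $C\leq G$ is {\em malnormal} if $gCg^{-1}\cap C=\{1\}$ for all $g\notin C$. The next proposition is a form of Gaboriau's obstruction for proper powers \cite{gab-mff}. It plays no part in the construction.

\begin{proposition}\label{necessary} An infinite cyclic measure free factor $C\leq G$ is malnormal.
\end{proposition}

\begin{proof}
Let $E_G^X=E_C^X*E'$, and suppose that $gug^{-1}\in C$ with $g\notin C$ and $1\neq u\in C$. For almost every $x$, the orbits $Cx$ and $Cgx$ are distinct vertices of the incidence tree. The first edge on the path from $Cx$ to $Cgx$ is a point $f(x)x$, and this defines a Borel map $f:X\to C$. Replacing $x$ by $ux$ changes neither vertex, so $f(ux)=f(x)u^{-1}$. Thus each fiber of $f$ has infinitely many disjoint translates, and is null. This is absurd, since countably many fibers cover $X$.
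\end{proof}

\subsection{Axes in trees}

Groups act on simplicial trees without inversions, and edges are unoriented. We use \cite{serre} as a reference. An element $w$ that fixes no vertex is {\em hyperbolic}: it acts by a non-trivial translation on a unique invariant line $\ell$, its {\em axis}. The non-trivial powers of $w$ have the same axis, and $gwg^{-1}$ has axis $g\ell$. Therefore
\begin{equation}\label{axis}
g\langle w\rangle g^{-1}\cap\langle w\rangle\neq\{1\} \quad\Longrightarrow\quad g\ell=\ell.
\end{equation}

\section{Cutting a tree by random heights}\label{sec:heights}

This section proves the following statement, from which all our examples are derived.

\begin{theorem}\label{main} Let $G$ act on a tree $T$, and let $w\in G$ be a hyperbolic element whose axis $\ell$ contains an edge $e$ with finite stabilizer. If $C=\langle w\rangle$ is malnormal, then it is a measure free factor of $G$.
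\end{theorem}

Let $o$ be the endpoint of $e$ for which the segment $[o,wo]$ begins with $e$. To a coset $c=gC$ we attach the line $\ell_c=g\ell$. The set
\[ S=\{c\in G/C : c\neq C,\ e\subset \ell_c\} \]
is finite. Indeed, each $c\in S$ has a representative that takes one of the finitely many edges of $[o,wo]$ to $e$, and only finitely many elements take a given edge to $e$. The cosets other than $gC$ whose lines contain $ge$ are the members of $gS$.

\begin{definition} A {\em height function} is a map $h:G/C\to\N=\{1,2,\ldots\}$. An element $g\in G$ is {\em marked} if
\[ h(gC)<h(c) \quad\mbox{for all } c\in gS, \]
that is, if $gC$ is strictly the lowest of the cosets whose lines contain $ge$. We say that $h$ is {\em good} if for every $g\in G$ there is $m>0$ such that $gw^m$ is marked.
\end{definition}

Choose the heights independently, each taking the value $r$ with probability $2^{-r}$.

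\begin{lemma}\label{good} Almost every height function is good.
\end{lemma}

\begin{proof}
By malnormality, $C$ acts freely on the cosets other than $C$. As $S$ is finite, there is $N>0$ such that the sets $w^{jN}S$, $j\geq 1$, are pairwise disjoint. Fix $g\in G$ and condition on $h(gC)=r$. The sets $gw^{jN}S$ are disjoint and do not contain $gC$, so the events ``$gw^{jN}$ is marked'' are independent. Each has probability $2^{-r|S|}>0$, so almost surely one of them occurs. There are only countably many $g$ to consider.
\end{proof}

Given $h$, delete from $T$ the interior of the edge $ge$ for every marked $g$, and call the remaining components {\em pieces}. Let $\Gamma_h$ be the bipartite graph whose vertices are the cosets of $C$ and the pieces, with one edge for each marked $g$, joining $gC$ to the piece that contains $go$.

\begin{lemma}\label{tree} If $h$ is good, then $\Gamma_h$ is a tree.
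\end{lemma}

\begin{proof}
{\em It is connected.} We claim that, for every marked $g$, the pieces at the two ends of $ge$ lie in the same component of $\Gamma_h$. We use induction on $h(gC)$.

Take the least $m>0$ such that $gw^m$ is marked. The segment $[go,gw^mo]$ lies in $\ell_{gC}$ and begins with $ge$. Let $ke$, with $k$ marked, be any other deleted edge on it. Then $kC\neq gC$, since the segment contains $gw^je$ only for $0\leq j<m$, and $m$ is minimal. As $k$ is marked and $\ell_{gC}$ contains $ke$, we get $h(kC)<h(gC)$. So the claim is already known for all these edges. Following the segment, we see that the piece at the far end of $ge$ is connected in $\Gamma_h$ to the piece of $gw^mo$. This last piece and the piece of $go$ are both adjacent to $gC$, which proves the claim.

Since $T$ is connected, the claim puts all the pieces in one component. Every coset contains a marked element, so it lies in that component too.

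\smallskip
{\em It has no cycles.} A simple cycle would pass through distinct cosets $c_i$, $i\in\Z_n$, with $n\geq 1$. Say that it enters $c_i$ by the edge $g_i$ and leaves by the edge $k_i$. Thus $g_i$ and $k_i$ are distinct marked elements of $c_i$, and $k_io$ and $g_{i+1}o$ lie in the same piece. The segments
\[ [g_io,k_io]\subset\ell_{c_i} \qquad\mbox{and}\qquad [k_io,g_{i+1}o] \]
form a closed walk in $T$, and those of the second kind contain no deleted edge.

Choose $i$ with $h(c_i)$ maximal. Reversing the cycle if necessary, we have $k_i=g_iw^m$ with $m>0$, so $[g_io,k_io]$ crosses the deleted edge $g_ie$. Every other coset whose line contains $g_ie$ is strictly higher than $c_i$, and hence is not one of the $c_j$. So the closed walk crosses $g_ie$ exactly once, which is impossible in a tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ act on height functions by $(gh)(c)=h(g^{-1}c)$. This preserves the product measure, and $k$ is marked for $h$ if and only if $gk$ is marked for $gh$. Take any free p.m.p. action $G\acts Y$, such as the shift on $[0,1]^G$, and let $G$ act diagonally on $X=\N^{G/C}\times Y$. By Lemma \ref{good}, after discarding an invariant null set, every $x=(h,y)\in X$ has trivial stabilizer and $h$ is good.

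Write $g\sim_h k$ if $g=k$, or if $g$ and $k$ are both marked and $go$, $ko$ lie in the same piece. This is an equivalence relation on $G$. Put
\[ E'=\{(x,g^{-1}x) : x=(h,y)\in X,\ 1\sim_h g\}. \]
For fixed $g$, the condition $1\sim_h g$ involves only finitely many values of $h$, since it asks whether $1$ and $g$ are marked and whether an edge of $[o,go]$ is deleted. So $E'$ is Borel. By equivariance, for $x=(h,y)$ we have
\[ (g^{-1}x,k^{-1}x)\in E' \iff 1\sim_{g^{-1}h}g^{-1}k \iff g\sim_h k. \]
Thus $E'$ is an equivalence relation, and the bijection $g\mapsto g^{-1}x$ from $G$ to the orbit of $x$ takes the classes of $\sim_h$ to those of $E'$. It also takes the cosets $gC$ to the classes of $E_C^X$.

Each piece contains $go$ for some marked $g$, because $\Gamma_h$ is connected. The incidence graph of the orbit is therefore $\Gamma_h$, with an extra leaf attached to $gC$ for each unmarked $g$. It is a tree by Lemma \ref{tree}, and (\ref{criterion}) gives $E_G^X=E_C^X*E'$.
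\end{proof}

\section{Cyclic subgroups of free groups}\label{sec:free}

For free groups, the hypotheses of Theorem \ref{main} reduce to Gaboriau's necessary condition.

\begin{theorem}\label{free} A non-trivial element $w$ of a countable free group $F$ generates a measure free factor if and only if it is not a proper power.
\end{theorem}

\begin{proof}
The group $F$ acts freely on its Cayley tree, so $w$ is hyperbolic and edge stabilizers are trivial. The stabilizer of the axis of $w$ acts freely on a line, so it is infinite cyclic. If $w$ is not a proper power, this stabilizer is $\langle w\rangle$. Then $\langle w\rangle$ is malnormal by (\ref{axis}), and Theorem \ref{main} applies.

If $w=u^r$ with $r\geq 2$, then $u\notin\langle w\rangle$ commutes with $w$, and Proposition \ref{necessary} shows that $\langle w\rangle$ is not a measure free factor.
\end{proof}

\begin{corollary}[{Alonso \cite[Theorems 5.1 and 5.2]{alonso}}]\label{words} Each of the following elements generates a measure free factor of the indicated free group:
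\begin{enumerate}
\item $xy_1x^{m_1}y_1^{-1}\cdots y_kx^{m_k}y_k^{-1}\in\langle x,y_1,\ldots,y_k\rangle$, for any integers $m_1,\ldots,m_k$;
\item $a^kb^n\in\langle a,b\rangle$, for $k,n\neq 0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), omit the factors with $m_j=0$. Both words are then non-empty and cyclically reduced, and such a word is a proper power only if it consists of several consecutive copies of a shorter word. The first word is either $x$ or contains some letter $y_j$ exactly once. The second begins with $a^{\pm1}$ and ends with $b^{\pm1}$, but $b^{\pm1}$ is never followed by $a^{\pm1}$. So neither is a proper power.
\end{proof}

\section{Cyclic subgroups of virtually free groups}\label{sec:vfree}

We end with groups that may have torsion. Every finitely generated virtually free group acts on a tree with finite vertex stabilizers \cite{kps}. For a free product of cyclic groups, which is the case considered by Alonso, one can simply take a Bass--Serre tree.

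\begin{theorem}\label{vfree} An infinite cyclic subgroup of a finitely generated virtually free group is a measure free factor if and only if it is malnormal.
\end{theorem}

\begin{proof}
On a tree with finite vertex stabilizers, every element of infinite order is hyperbolic and every edge has finite stabilizer. Apply Theorem \ref{main} and Proposition \ref{necessary}.
\end{proof}

\begin{corollary}[{Alonso \cite[Theorem 6.1]{alonso}}]\label{torsion} Let $G=F_n*\Z_{n_1}*\cdots*\Z_{n_k}$, with $s_i$ a generator of $\Z_{n_i}$, and let $v\neq 1$ generate a measure free factor of $F_n$. Then, for all integers $p_i$, the element $w=vs_1^{p_1}\cdots s_k^{p_k}$ generates a measure free factor of $G$.
\end{corollary}

\begin{proof}
Write $G=F_n*Q$ and $w=vq$ with $q\in Q$. The element $w$ has infinite order, so we need only check that $\langle w\rangle$ is malnormal. If $q=1$, this holds because $\langle v\rangle$ is malnormal in $F_n$ by Proposition \ref{necessary}, and the free factor $F_n$ is malnormal in $G$.

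Suppose that $q\neq 1$. In the Bass--Serre tree of $F_n*Q$, the element $w$ translates by $2$ along an axis $\ell$ through the vertex $z$ with stabilizer $F_n$. The vertices of $\ell$ in the orbit of $z$ are the $w^jz$. So if $g\ell=\ell$, then some $u=w^{-j}g$ fixes $z$, and thus lies in $F_n$. Its square fixes $\ell$ pointwise, and edge stabilizers are trivial, so $u^2=1$. As $F_n$ has no torsion, $u=1$ and $g\in\langle w\rangle$. Malnormality follows from (\ref{axis}).
\end{proof}

When $q\neq 1$, the proof uses nothing about $v$ except that $v\neq 1$. This last condition is left implicit in \cite{alonso}, and it cannot be dropped: if $s_1$ and $s_2$ have order two, then $s_1$ normalizes $\langle s_1s_2\rangle$, which is therefore not a measure free factor.

\end{document}
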